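\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\tp}{^{\sf T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\gs}{\gamma_\star}
\newcommand{\Am}{{\bf A}}\newcommand{\Bm}{{\bf B}}\newcommand{\Cm}{{\bf C}}
\newcommand{\Em}{{\bf E}}\newcommand{\Fm}{{\bf F}}\newcommand{\Gm}{{\bf G}}
\newcommand{\Hm}{{\bf H}}\newcommand{\Id}{{\bf I}}\newcommand{\Jm}{{\bf J}}
\newcommand{\Km}{{\bf K}}\newcommand{\Mm}{{\bf M}}\newcommand{\Pm}{{\bf P}}
\newcommand{\Qm}{{\bf Q}}\newcommand{\Rm}{{\bf R}}\newcommand{\Sm}{{\bf S}}
\newcommand{\Tm}{{\bf T}}\newcommand{\Um}{{\bf U}}\newcommand{\Vm}{{\bf V}}
\newcommand{\Wm}{{\bf W}}\newcommand{\Xm}{{\bf X}}\newcommand{\Zm}{{\bf Z}}
\newcommand{\Pim}{\boldsymbol{\Pi}}
\newcommand{\av}{{\bf a}}\newcommand{\ev}{{\bf e}}\newcommand{\nv}{{\bf n}}
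\newcommand{\qv}{{\bf q}}\newcommand{\uv}{{\bf u}}\newcommand{\vv}{{\bf v}}
\newcommand{\wv}{{\bf w}}\newcommand{\xv}{{\bf x}}\newcommand{\yv}{{\bf y}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{Deterministic Equivalents for the Memory Capacity of Random Linear Recurrent Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this article, we determine how much of its past input a noisy linear recurrent network with $N$ neurons and i.i.d.\ real Gaussian weights can recall. White, Lee and Sompolinsky found in 2004 that orthogonal networks have a memory proportional to $N$ when the noise variance $\eps$ is of order $1/N$. Their simulations indicated that Gaussian networks do not, and they left the theory of this case open. We prove that, at this noise level and with the best stable gain, the memory capacity of a Gaussian network is $(1+o(1))\sqrt{N/\log N}\,\log\log N$. This follows from an explicit deterministic equivalent which holds for all smaller noise levels as well. It gives $(\sqrt{2p-1}-1)\sqrt{N\log N}$ for $\eps=N^{-p}$, $p>1$, and shows that the capacity is proportional to $N$ only if the noise is exponentially small. We also compute the limiting memory function at fixed noise and gain. The proofs expose the weight matrix block by block in a Krylov basis, and remove the dependence between the blocks by a correction of controlled rank.
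\end{abstract}

\section{Introduction}
Ever since Jaeger \cite{JAE} and Maass, Natschl\"ager and Markram \cite{MAA} proposed to compute with untrained recurrent networks, it has been argued that a generic network keeps a long stretch of its input in its current state. For linear networks without noise, this is true: the memory capacity equals the number $N$ of neurons for almost every choice of stable weights \cite{JAE,GGO}. That statement, however, does not distinguish between architectures and says nothing about robustness. White, Lee and Sompolinsky \cite{WLS} therefore added noise of variance $\eps$ to each neuron and asked how the memory scales with $N$. For $\eps$ of order $1/N$, they found it to be \emph{extensive}, i.e., proportional to $N$, for shift registers and, within an annealed approximation, for random orthogonal networks. For i.i.d.\ Gaussian weights, the standard model of a generic network, they had only simulations, which pointed to a non-extensive memory. To our knowledge, neither its growth rate nor the noise level at which it becomes extensive has been determined since.

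The problem is difficult because the same random matrix acts at every time step. Free probability describes a fixed number of steps. The delays that matter here are about $\sqrt N$ or longer, and the best gain is close to the stability threshold. In the present article, we handle this regime by conditioning repeatedly. In a Krylov basis, the network splits into two independent blocks, and the first block feeds the second through a single connection. Once the signal on that connection is revealed, one can average over its direction with everything else held fixed. Iterating this step over dyadic time scales leads to the first-order asymptotics of the capacity, constants included.

Section~\ref{sec:method} sets up the conditioning argument. Section~\ref{sec:memory} introduces the network model, discusses earlier work and states the results on memory. Section~\ref{sec:conclusion} concludes. Auxiliary results and the longer proofs are collected in the appendices.
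\bigskip

{\it Notations:} Vectors and matrices are written in boldface and indexed from $0$; $\ev_0,\ev_1,\dots$ is the canonical basis. We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_F$ for the Frobenius norm, $\rho(\cdot)$ for the spectral radius and $\preceq$ for the semidefinite order. A power series is identified with its coefficient sequence, so that $\|p\|^2=\oint|p|^2$, where $\oint$ is the mean over the unit circle. All limits are for $N\to\infty$, and $N$ is assumed large. ``W.h.p.'' means with probability tending to one; $O_P$ and $o_P$ denote boundedness and negligibility in probability. The constants $c,C>0$ do not depend on $N$ and may change from line to line. Throughout,
\[
\gs=\sqrt{\log N/N}.
\]

\section{Iterated conditioning for a fixed random matrix}\label{sec:method}
We first recall the form of a Gaussian matrix in a Krylov basis, and then show how to decouple its blocks.

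\subsection{The Hessenberg model}
Let $\Wm\in\RR^{d\times d}$, $d\le N$, have i.i.d.\ $\mathcal N(0,\sigma^2)$ entries, and let $\vv$ be a unit vector independent of $\Wm$. For $1\le k<d$, there is a random orthonormal basis in which $\vv=\ev_0$ and
\begin{equation}\label{eq:cut}
\Wm=\tilde\Wm+h_k\,\qv\,\ev_{k-1}\tp,\qquad
\tilde\Wm=\begin{pmatrix}\Hm_k&\Bm\\ {\bf 0}&\Wm'\end{pmatrix},\qquad
\qv=\begin{pmatrix}{\bf 0}\\ \uv\end{pmatrix}.
\end{equation}
Here $\Hm_k$ is a $k\times k$ upper Hessenberg matrix with subdiagonal $h_1,\dots,h_{k-1}$. Each $h_i$ is positive, and $h_i^2/\sigma^2$ is chi-square with $d-i$ degrees of freedom. The entries of $\Hm_k$ on and above the diagonal, and all entries of $\Bm$ and $\Wm'$, are $\mathcal N(0,\sigma^2)$. The vector $\uv$ is uniform on the unit sphere of $\RR^{d-k}$. All these variables are independent.

This is the classical Householder argument \cite{TRO,DUM}. For $k=1$, one writes the lower part of the first column in polar form. To pass from $k$ to $k+1$, one rotates $\uv$ onto the first coordinate of $\RR^{d-k}$, which preserves the law of $(\Bm,\Wm')$, and does the same with the next column. Continuing to the end gives the \emph{Hessenberg basis}, in which the vector $\qv$ of step $k$ is $\ev_k$.

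Let $p_k(z)=\det(z\Id-\Hm_k)$ and $\omega_k=h_1^2\cdots h_k^2$, with $p_0=\omega_0=1$. We have $\Wm^j\vv=\Hm_k^j\ev_0$ for $j<k$, and $\Wm^k\vv=\Hm_k^k\ev_0+\sqrt{\omega_k}\,\qv$. The Cayley--Hamilton theorem thus gives
\begin{equation}\label{eq:arnoldi}
p_k(\Wm)\vv=\sqrt{\omega_k}\,\qv .
\end{equation}

\subsection{Cutting the feedback loop}
\begin{definition}
Fix a horizon $n\ge1$, and let $\Cm_n=\sum_{j<n}\Wm^j(\Wm^j)\tp$. For $T\ge1$, set
\[
\tau_T(\Wm,\xv)=\sum_{T\le j<n}\big\|\Cm_n^{-1/2}\Wm^j\xv\big\|^2,\qquad
\tau_T(\Wm)=\sum_{T\le j<n}\big\|\Cm_n^{-1/2}\Wm^j\big\|_F^2 .
\]
\end{definition}

Thus $\tau_T(\Wm)$ counts the dimensions of the state which are occupied by inputs at least $T$ steps old. Let $\Gm=[\Id,\Wm,\dots,\Wm^{n-1}]$. Then $\tau_T(\Wm)$ is the sum of the traces of the diagonal blocks $j\ge T$ of $\Gm\tp\Cm_n^{-1}\Gm$, the orthogonal projector onto the row space of $\Gm$. Hence $\tau_T(\Wm)\le d$ and $\tau_T(\Wm,\vv)\le n$. By orthogonal invariance, $\EE\,\tau_T(\Wm,\vv)=\EE\,\tau_T(\Wm)/d$.

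The vector $\qv$ is not independent of $\Wm$. The next lemma shows that, for upper bounds, it can be treated as if it were, at the price of $n$ dimensions.

\begin{lemma}[Decoupling]\label{lem:cut}
In the decomposition \eqref{eq:cut}, there is a matrix $\Am\succeq0$, depending only on $\tilde\Wm$, $n$ and $T$, such that
\[
(i)\quad\tau_T(\Wm,\qv)\le\qv\tp\Am\qv\quad\text{and}\quad\tr\Am\le\tau_T(\Wm)+n .
\]
In particular, $\EE\,\tau_T(\Wm,\qv)\le(\EE\,\tau_T(\Wm)+n)/(d-k)$. Moreover,
\[
(ii)\quad\tau_T(\Wm)\le\tau_T(\Wm')+k+n .
\]
\end{lemma}
\begin{IEEEproof}
Let $\tilde\Gm=[\Id,\tilde\Wm,\dots,\tilde\Wm^{n-1}]$. Since $\Wm^j-\tilde\Wm^j=h_k\sum_{i<j}\Wm^i\qv\,\ev_{k-1}\tp\tilde\Wm^{j-1-i}$, the rows of $\Gm-\tilde\Gm$ lie in the span $\mathcal L$ of the row vectors
\[
[\,{\bf 0},\dots,{\bf 0},\ \ev_{k-1}\tp,\ \ev_{k-1}\tp\tilde\Wm,\ \dots\,]
\]
with $1,\dots,n-1$ leading zero blocks. Therefore $\mathcal R=\mathrm{row}(\Gm)+\mathcal L$ equals $\mathrm{row}(\tilde\Gm)+\mathcal L$, and depends only on $\tilde\Wm$. Let $\Am$ be the sum of the diagonal blocks $j\ge T$ of the orthogonal projector onto $\mathcal R$. This projector exceeds $\Gm\tp\Cm_n^{-1}\Gm$ by a projector of rank at most $n$, which proves $(i)$ and $\tau_T(\Wm)\le\tr\Am$. Averaging over $\uv$ for fixed $\tilde\Wm$ gives the bound on the mean.

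Up to zero columns, the last $d-k$ rows of $\tilde\Gm$ form the matrix $[\Id,\Wm',\dots,(\Wm')^{n-1}]$. The space $\mathcal R$ is spanned by these rows and at most $k+n$ other vectors. Hence $\tr\Am\le\tau_T(\Wm')+k+n$.
\end{IEEEproof}
\bigskip

Alternating the two parts of the lemma, and doubling $T$ each time, yields our main tool.

\begin{theorem}[Weight of old inputs]\label{th:tail}
Let $\Jm\in\RR^{N\times N}$ have i.i.d.\ $\mathcal N(0,1/N)$ entries. There is an absolute constant $C$ such that, for all $n,T\ge1$,
\[
\EE\sup_{0<g\le1}\tau_T(g\Jm)=\EE\,\tau_T(\Jm)\le C\left(\frac NT+N\gs+n\right).
\]
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:tail}.
\end{IEEEproof}

\section{Memory of Gaussian networks}\label{sec:memory}

\subsection{Network model}
Consider the network of \cite{WLS},
\[
\xv_t=\Wm\xv_{t-1}+\vv s_t+\nv_t,\qquad \Wm=g\Jm,\qquad g^2=e^{-\gamma}.
\]
Here $\Jm$ is as in Theorem~\ref{th:tail}, $g>0$ is the gain, and $\vv$ is a unit vector independent of $\Jm$. The scalar input $s_t$ and the noise $\nv_t$ are centered, white and mutually uncorrelated, with variance $1$ and covariance $\eps\Id$, respectively. The network is \emph{stable} if $\rho(\Wm)<1$. In that case, let
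\[
\Km=[\vv,\Wm\vv,\Wm^2\vv,\dots],\qquad \Cm=\sum_{j\ge0}\Wm^j(\Wm^j)\tp,\qquad \Xm=\Cm^{-1/2}\Km .
\]
The \emph{memory function} $m(k)$ is the fraction of the variance of $s_{t-k}$ explained by the best linear readout of $\xv_t$. The \emph{memory capacity} $M$ \cite{JAE} is its sum:
\begin{equation}\label{eq:M}
m(k)=(\Wm^k\vv)\tp(\Km\Km\tp+\eps\Cm)^{-1}\Wm^k\vv,\qquad
M=\sum_{k\ge0}m(k)=\sum_i\frac{\sigma_i(\Xm)^2}{\sigma_i(\Xm)^2+\eps},
\end{equation}
where the $\sigma_i(\Xm)$ are the singular values of $\Xm$. We set $m(k)=0$ for unstable networks. The temporal capacity of \cite{WLS}, $k_C=\min\{k:m(k)<1/2\}$, satisfies $k_C\le2M$. By \cite{RID}, the stability threshold is at $\gamma=(1+o_P(1))\gs$.

Several works have considered this model. The matrix $\Fm=\Xm\tp\Xm$ is the Fisher memory matrix of Ganguli, Huh and Sompolinsky \cite{GAN}, who showed that its trace is $1$ for normal $\Wm$ and at most $N$ in general. Couillet \emph{et al.} \cite{COU} derived deterministic equivalents for the errors of a trained readout at fixed noise, in terms of functionals of $\Wm$ such as $\Fm$. Zavatone-Veth \cite{ZAV} recently found the limiting spectrum of $\Cm$ at fixed $g<1$.

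For long delays, the low numerical rank of $\Km$ was documented in \cite{VER}. Ballarin, Grigoryeva and Ortega \cite{BAL} traced it to the fast shrinking of new Krylov directions. On heuristic and numerical grounds, they proposed a rate involving $N!/(N^k(N-k)!)$, which is essentially the factor behind the second term of \eqref{eq:Phi} below. Seleznova \cite{SEL} computed the mean signal energy exactly for complex Gaussian weights and identified $\sqrt N$ as the delay at which infinite-width theory fails; see also \cite{SED}. None of these works gives the growth of $M$ with $N$.

\subsection{Fixed noise}
We begin with the regime in which the memory stays bounded.

\begin{theorem}[Memory function]\label{th:fixed}
Fix $g\in(0,1)$ and $\eps>0$. There is a unique nonnegative sequence $(\phi_k)_{k\ge0}$ such that
\begin{equation}\label{eq:phi}
\phi_k=g^2\phi_{k-1}(\phi_0+\dots+\phi_{k-1})\quad(k\ge1),\qquad\sum_{k\ge0}\phi_k=1 .
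\end{equation}
Moreover, $\sum_{k\ge0}\big|m(k)-\phi_k/(\phi_k+\eps)\big|\to0$ in probability.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:fixed}.
\end{IEEEproof}

\begin{remark}
For orthogonal networks, the corresponding formula has $\phi_k=(1-g^2)g^{2k}$ \cite[Eq.~(13)]{WLS}.
\end{remark}

\subsection{Vanishing noise}
From now on, $\eps$ and $\gamma$ may depend on $N$. For integers $0\le k<N$, let
\begin{equation}\label{eq:Phi}
\Phi_\gamma(k)=\gamma k+\sum_{i=1}^k\log\frac N{N-i},
\end{equation}
and let $\Phi_\gamma(k)=\infty$ for $k\ge N$. Define
\[
\kappa(\gamma,\Lambda)=\min\{k\ge0:\Phi_\gamma(k)>\Lambda\}.
\]
The signal reaches the $k$th Krylov direction with mean energy $\EE\,\omega_k=e^{-\Phi_\gamma(k)}$. The next theorem says that it competes there with an effective noise level $\eps/\gamma^2$. In an orthogonal network, this level is only of order $\eps/\gamma$.

\begin{theorem}[Memory capacity]\label{th:main}
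Let $\gamma\le1$ be deterministic, with $\liminf\gamma/\gs>1$. Set $\Lambda=\log(\gamma^2/\eps)$ and $\kappa=\kappa(\gamma,\Lambda)$.
\begin{itemize}
\item[(i)] If $\Lambda\to\infty$, then $M/\kappa\to1$ in probability.
\item[(ii)] If $\Lambda\to\infty$ and $\Lambda=o(N\gamma^2)$, then $\sum_{k\ge0}|m(k)-{\bf 1}_{k<\kappa}|=o_P(\kappa)$.
\item[(iii)] If $\gs^2\le\eps\le1$, then $M=O_P(\eps^{-1/2})$.
\end{itemize}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:main}.
\end{IEEEproof}

\begin{remark}
The order in (iii) cannot be improved. If $\eps\to0$ and $\gamma=a\sqrt\eps$, with $a\to\infty$ arbitrarily slowly, then (i) gives $M=(2+o_P(1))\,\eps^{-1/2}(\log a)/a$. In comparison, \cite{WLS} finds a memory of order $1/\eps$ for orthogonal networks.
\end{remark}

We now optimize the gain, which may be chosen after $\Jm$ and $\vv$ have been observed. Let $M^\star$ be the supremum of $M$ over all $0<g<1/\rho(\Jm)$.

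\begin{theorem}[Optimal gain]\label{th:opt}
If $\limsup N\eps<\infty$, then
\[
\frac{M^\star}{\kappa\big(\gs,\log(\gs^2/\eps)\big)}\to1\quad\text{in probability.}
\]
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:opt}.
\end{IEEEproof}

\begin{cor}[Scaling laws]\label{cor:scaling}
For fixed $\bar\eps>0$, $p>1$ and $b>0$, we have $M^\star=(1+o_P(1))\bar M$, where
\[
\bar M=\begin{cases}
\sqrt{N/\log N}\;\log\log N, & \eps=\bar\eps/N,\\[2pt]
(\sqrt{2p-1}-1)\sqrt{N\log N}, & \eps=N^{-p},\\[2pt]
\sqrt{2N\log(1/\eps)}, & \log N\ll\log(1/\eps)\ll N,\\[2pt]
\alpha N, & \eps=e^{-bN}.
\end{cases}
\]
In the last case, $\alpha\in(0,1]$ solves $\alpha+(1-\alpha)\log(1-\alpha)=\min(b,1)$.
\end{cor}
\begin{IEEEproof}
Let $\Lambda=\log(\gs^2/\eps)$. For $1\ll k\ll N$, we have $\Phi_{\gs}(k)=\gs k+(1+o(1))k^2/(2N)$. Hence, if $\Lambda=o(N)$,
\[
\kappa(\gs,\Lambda)=(1+o(1))\sqrt N\left(\sqrt{\log N+2\Lambda}-\sqrt{\log N}\right),
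\]
which gives the first three cases. The last one follows from $\Phi_{\gs}(\lfloor\alpha N\rfloor)/N\to-\int_0^\alpha\log(1-x)\,dx$ for $\alpha<1$.
\end{IEEEproof}

\begin{remark}
The first case is the scaling of \cite{WLS}. Since $k_C\le2M$ and $M$ decreases with $\eps$, neither $M$ nor $k_C$ is extensive, for any stable gain, as long as $\log(1/\eps)=o(N)$. The noiseless value $N$ is approached only when $\eps\le e^{-(1-o(1))N}$.
\end{remark}

\section{Conclusion}\label{sec:conclusion}
We have determined the first-order asymptotics of the memory capacity of a noisy Gaussian network. The result confirms the non-extensivity observed in \cite{WLS} and separates three causes of it. Stability forces a damping of at least $\sqrt{\log N/N}$. Non-normality raises the noise along the signal path to $\eps/\gamma^2$. Finally, the Krylov directions lose energy as the unexplored subspace shrinks. Our proofs use Gaussian weights and an input vector independent of them. They do not cover other weight distributions or optimized input vectors.

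\appendices
\section{Related results}\label{app:lemmas}

\begin{lemma}[Real Gaussian matrices]\label{lem:gin}
\begin{itemize}
\item[(i)] \cite{RID} $\log\rho(\Jm)^2=(1+o_P(1))\gs$.
\item[(ii)] \cite{BAI} For fixed $j$, $\limsup_N\|\Jm^j\|\le j+1$ almost surely.
\item[(iii)] \cite{EDE,EKS} The number of eigenvalues of $\Jm$ with modulus above $e^{\gs/4}$ is $O_P(N^{3/8})$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
Only (iii) needs a comment. Let $\Gamma$ be a Gamma variable with shape $N-1$ and unit scale. By \cite{EDE}, the non-real eigenvalues of $\sqrt N\Jm$ have intensity
\[
\sqrt{2/\pi}\,|y|e^{2y^2}\operatorname{erfc}(\sqrt2|y|)\,\PP(\Gamma>x^2+y^2)\le\pi^{-1}\PP(\Gamma>x^2+y^2)
\]
at $x+{\rm i}y$. By \cite{EKS}, the real ones have intensity $(2\pi)^{-1/2}\PP(\Gamma>x^2)$ plus a term of total mass at most $1$. With $t=Ne^{\gs/2}$, the mean count is thus at most $1+2\EE(\Gamma-t)^+$. For $\theta=\gs/2$, we have $\EE(\Gamma-t)^+\le\theta^{-1}e^{-\theta t}(1-\theta)^{-N}=O(N^{3/8})$.
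\end{IEEEproof}

\begin{lemma}[Gaussian martingales]\label{lem:mart}
Let $(Z_i)$ be a complex martingale whose increments are conditionally centered Gaussian vectors of $\RR^2$. If their conditional second moments sum to at most a constant $V$, then $\PP(\max_i|Z_i-Z_0|\ge t)\le4e^{-t^2/(4V)}$.
\end{lemma}
\begin{IEEEproof}
Apply the exponential maximal inequality to $\pm{\rm Re}\,Z_i$ and $\pm{\rm Im}\,Z_i$.
\end{IEEEproof}

\begin{lemma}[Quadratic forms]\label{lem:sphere}
Let $\uv$ be uniform on the unit sphere of $\RR^r$, let $\Am\succeq0$ be nonzero, and set $\xi=r\,\uv\tp\Am\uv/\tr\Am$. Then $\EE\,e^{\xi/4}\le\sqrt2$ and $\PP(\xi\ge1/2)\ge1/12$.
\end{lemma}
\begin{IEEEproof}
In an eigenbasis of $\Am$, $\xi$ is a convex combination of the variables $ru_i^2$. These have mean $1$, and their moments are at most those of a squared standard Gaussian. Apply the Jensen and Paley--Zygmund inequalities.
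\end{IEEEproof}

\begin{lemma}[Powers of $\Jm$]\label{lem:powers}
Let $\Pim_r$ be the orthogonal projector whose kernel is the invariant subspace of $\Jm$ for the eigenvalues of modulus above $r$. W.h.p., for all $0<r\le2$ and $j\ge0$,
\[
\|\Pim_r\Jm^j\|\le N^8(r+1/N)^j .
\]
\end{lemma}
\begin{IEEEproof}
Fix $z\in\mathbb C$, and let $\delta_i$ be the distance from column $i$ of $z\Id-\Jm$ to the span of the other columns. A unit normal to this span has a real or an imaginary part of norm at least $1/\sqrt2$, so $\PP(\delta_i\le t)\le2t\sqrt N$. Since $\|(z\Id-\Jm)^{-1}\|_F^2=\sum_i\delta_i^{-2}$, we get $\EE\|(z\Id-\Jm)^{-1}\|^{1/2}\le CN^{5/4}$. Hence, w.h.p., the area integral of $\|(z\Id-\Jm)^{-1}\|^{1/2}$ over $|z|\le3$ is at most $N^2$.

The function $\Pim_r(z\Id-\Jm)^{-1}$ is analytic on $|z|>r$, so the square root of its norm is subharmonic there. Averaging over discs of radius $1/N$ bounds its norm by $N^8/\pi^2$ on $|z|=r+1/N$. Cauchy's formula on this circle concludes the proof.
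\end{IEEEproof}

\begin{lemma}[Hessenberg estimates]\label{lem:hess}
Consider the model of Section~\ref{sec:method}.
\begin{itemize}
\item[(i)] With probability at least $1-N^{-4}$, for all $0\le i<i+l<d$,
\[
h_{i+1}^2\cdots h_{i+l}^2\le(N\sigma^2)^l\exp\left(-\frac{(N-d+i)l}N+6\gs\sqrt l\right).
\]
\item[(ii)] If $d=N$ and $N\sigma^2=e^{-\gamma}$ with $\gamma>0$, then $\EE\|p_k\|^2\le e^{k/(N\gamma)}$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
(i) The variable $S=(h_{i+1}^2+\dots+h_{i+l}^2)/\sigma^2$ is chi-square with $D\le l(d-i)$ degrees of freedom. By $x\le e^{x-1}$, the product is at most $(N\sigma^2)^le^{S/N-l}$. Use $\PP(S\ge D+2\sqrt{Dx}+2x)\le e^{-x}$ \cite{LAU} with $x=6\log N$, and a union bound.

(ii) Let $p_k^*(z)=\det(\Id-z\Hm_k)=z^kp_k(1/z)$. In the Hessenberg basis, expansion along the last column gives
\begin{equation}\label{eq:prec}
p_{k+1}^*=p_k^*-\sum_{i=0}^kW_{ik}\,z^{k-i+1}h_{i+1}\cdots h_k\,p_i^* .
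\end{equation}
The $W_{ik}$ are centered and independent of everything else in \eqref{eq:prec}, and $p_i^*$ is independent of $h_{i+1},\dots,h_k$. Thus $a_k=\EE\|p_k\|^2$ is nondecreasing, and
\[
a_{k+1}\le a_k+\frac{a_k}N\sum_{l\ge1}e^{-\gamma l}\le a_k\left(1+\frac1{N\gamma}\right).
\]
\end{IEEEproof}

\begin{lemma}[Properties of $\kappa$]\label{lem:kappa}
For $a\ge1$ and $\Lambda>0$, we have $\kappa(\gamma/a,\Lambda)\le\kappa(\gamma,a\Lambda)\le a\kappa(\gamma,\Lambda)+1$ and $\kappa(\gamma,\Lambda)\le\Lambda/\gamma+1$. If $\kappa(\gamma,\Lambda)>N/2$, then $\Lambda\ge N/10$. If $\gamma\ge\gs/2$ and $\Lambda\to\infty$, then $\gamma\,\kappa(\gamma,\Lambda)\to\infty$.
\end{lemma}
\begin{IEEEproof}
The ratio $\Phi_\gamma(k)/k$ is nondecreasing, $\Phi_{\gamma/a}\ge\Phi_\gamma/a$, and $\Phi_\gamma(k)\ge\gamma k+k^2/(2N)$. For the last claim, $\Phi_\gamma(k)\le A+o(1)$ if $k\le A/\gamma$ with $A$ fixed.
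\end{IEEEproof}

\section{Proof of Theorem~\ref{th:tail}: Weight of old inputs}\label{app:tail}
Split $g^{-2T}\Cm_n=\Am_1+\Am_2$ into the terms $j<T$ and $j\ge T$. Then
\[
\tau_T(g\Jm)=\tr\Am_2(\Am_1+\Am_2)^{-1}=N-\tr\Am_1(\Am_1+\Am_2)^{-1}.
\]
This expression is nonincreasing in $\Am_1$ and nondecreasing in $\Am_2$, hence nondecreasing in $g$. It remains to bound $\EE\,\tau_T(\Jm)$. Since $\tau_T\le N$ is nonincreasing in $T$, we may assume that $T$ is a power of two with $16\le T\le c_0/\gs$, for a small absolute constant $c_0$.

For such $T$, let $d_T=N-\lceil6N/T\rceil\ge N/2$. Let $\Wm$ be $d_T\times d_T$ with i.i.d.\ $\mathcal N(0,1/N)$ entries, and set $t_T=\EE\,\tau_T(\Wm)$. We use \eqref{eq:cut} with $k=T$, and claim that, with probability at least $1-N^{-3}$,
\begin{equation}\label{eq:good}
\omega_T\le2e^{-6}\qquad\text{and}\qquad\sup_{|z|=1}|z^T-p_T(z)|\le1/8 .
\end{equation}
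Indeed, condition on values of the $h_i$ which satisfy Lemma~\ref{lem:hess}(i). The first bound then holds, and $h_{i+1}^2\cdots h_j^2\le2$ for $i\le j\le T$. For fixed $|z|=1$, \eqref{eq:prec} shows that $(p_k^*(z))_{k\le T}$ is a martingale with conditionally Gaussian increments. Stop it when its distance from $1$ exceeds $1/16$. Until then, each increment has conditional second moment at most $4T/N$. Lemma~\ref{lem:mart} with $V=4c_0^2/\log N$ gives $\PP(|p_T^*(z)-1|>1/16)\le N^{-5}$ if $c_0$ is small. Apply this at $8T$ equispaced points. By Bernstein's inequality, the supremum on the circle of a polynomial of degree at most $T$ is at most twice its maximum at these points. This proves the claim.

Let $\vartheta(z)=z^T-p_T(z)$, of degree less than $T$. By \eqref{eq:arnoldi},
\[
\Wm^{j+T}\vv=\sqrt{\omega_T}\,\Wm^j\qv+\Wm^j\vartheta(\Wm)\vv,\qquad T\le j<n-T .
\]
The matrix with columns $\Wm^j\vartheta(\Wm)\vv$ is the product of $[\Wm^j\vv]_{T\le j<n}$ and a Toeplitz matrix of norm at most $\sup_{|z|=1}|\vartheta|$. Multiply by $\Cm_n^{-1/2}$ and take Frobenius norms. On the event \eqref{eq:good}, we obtain
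\[
\tau_{2T}(\Wm,\vv)\le\tfrac1{100}\,\tau_T(\Wm,\qv)+\tfrac1{32}\,\tau_T(\Wm,\vv).
\]
Off this event, the left side is at most $n$. Taking means, multiplying by $d_T$ and using Lemma~\ref{lem:cut}(i) yields
\[
\EE\,\tau_{2T}(\Wm)\le\tfrac1{50}(t_T+n)+\tfrac1{32}t_T+nN^{-2}\le\tfrac1{16}t_T+n .
\]
Now apply Lemma~\ref{lem:cut}(ii) in dimension $d_{2T}$, with $k=d_{2T}-d_T\le3N/T+1$:
\[
t_{2T}\le\tfrac1{16}t_T+3N/T+3n .
\]
Since $t_{16}\le N$, induction gives $t_T\le16N/T+4n$. A last application of Lemma~\ref{lem:cut}(ii), in dimension $N$ with $k=N-d_T$, gives $\EE\,\tau_T(\Jm)\le22N/T+6n$.

\section{Proof of Theorem~\ref{th:fixed}: Memory function}\label{app:fixed}
Under the recursion in \eqref{eq:phi}, every $\phi_k$ is an increasing function of $\phi_0\ge0$. This proves uniqueness.

By Lemma~\ref{lem:gin}(ii) and submultiplicativity, w.h.p.\ $\|\Wm^j\|\le C\theta^j$ for all $j$, with a fixed $\theta<1$. The matrix $\Wm$ converges in $*$-distribution to a circular element $w$ of variance $g^2$ in a $C^*$-algebra with a faithful trace $\varphi$ \cite[Ch.~5]{AGZ}. Hence also $\|w^j\|\le C\theta^j$. Let $s=\sum_jw^jw^{*j}$. Since $\Id\preceq\Cm\preceq C\Id$, the matrix $\Cm^{-1}$ is approximated in norm by polynomials in $\Wm,\Wm\tp$, uniformly in $N$. By invariance, we may take $\vv$ uniform on the sphere, so that its quadratic forms concentrate around normalized traces. Thus
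\[
F_{jk}\to\varphi(w^{*j}s^{-1}w^k)\quad\text{in probability.}
\]
The limit vanishes for $j\ne k$, because the law of $w$ is invariant under multiplication by a phase. Denote it by $\phi_k$ for $j=k$. Then $\phi_k\ge0$ and $\sum_k\phi_k=\varphi(s^{-1}s)=1$. As $|F_{jk}|\le C\theta^{j+k}$, the convergence $\Fm\to\mathrm{diag}(\phi_k)$ holds in trace norm. The $m(k)$ are the diagonal entries of $\Fm(\Fm+\eps\Id)^{-1}$, so the resolvent identity gives the asserted limit.

For the recursion, we combine phase invariance with free integration by parts, as is done in \cite{ZAV} for the resolvent of $s$. Let $\partial$ be the derivation with $\partial w^*=1\otimes1$ and $\partial w=0$. Then $\varphi(xw)=g^2(\varphi\otimes\varphi)(\partial x)$ for polynomials $x$ \cite[Ch.~5]{AGZ}. This extends to $x=w^{*k}s^{-1}w^{k-1}$, since the series for $s$, the Neumann series for $s^{-1}$ and their derivatives converge absolutely. We have
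\[
\partial x=\sum_{a+b=k-1}w^{*a}\otimes w^{*b}s^{-1}w^{k-1}-\sum_{a,b\ge0}w^{*k}s^{-1}w^{a+b+1}w^{*a}\otimes w^{*b}s^{-1}w^{k-1}.
\]
Only $b=k-1$ contributes. Hence $\phi_k=g^2\phi_{k-1}(1-\sum_{a\ge0}\phi_{k+a})$, which is \eqref{eq:phi}.

\section{Proof of Theorem~\ref{th:main}: Memory capacity}\label{app:main}
By Lemmas~\ref{lem:gin}(i) and \ref{lem:powers}, w.h.p.,
\begin{equation}\label{eq:decay}
\|\Wm^j\|\le N^8e^{-c\gamma j}\quad\text{for all }j\ge0 .
\end{equation}
Until the proof of (iii), assume $\Lambda\to\infty$ and fix $\eta\in(0,1/4)$. Since $\log(1/\eps)\le\Lambda+\log N$, there is a constant $C\ge3$ such that \eqref{eq:decay} implies
\begin{equation}\label{eq:horizon}
\sum_{j\ge n}\|\Wm^j\|^2\le\eps,\qquad\text{where }n=\left\lceil C(\Lambda+\log N)/\gamma\right\rceil .
\end{equation}
We write $\Km_l$ for the first $l$ columns of $\Km$. Recall that $N\gamma^2\ge\log N$, and that $1/\gamma=o(\kappa)$ by Lemma~\ref{lem:kappa}.

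\subsection{Upper bound in (i)}
By \eqref{eq:M} and the Eckart--Young theorem, every matrix $\Xm'$ satisfies
\begin{equation}\label{eq:EY}
M\le\operatorname{rank}(\Xm-\Xm')+\|\Xm'\|_F^2/\eps .
\end{equation}
We first derive a deterministic consequence.

\begin{lemma}\label{lem:upper}
Let $\Wm$ be stable and of the form \eqref{eq:cut} with $k=K$. Let $K+T<n$ and $\lambda>1$. Let $\Pim$ be an orthogonal projector of rank $N-\nu$ with $\sum_{j\ge n}\|\Pim\Wm^j\|^2\le\eps$. Then
\begin{equation}\label{eq:upper}
M\le K+T+\nu+1+\frac{n\log\|p_K\|^2}{\lambda-1}+\frac{e^\lambda\omega_K\,\tau_T(\Wm,\qv)}\eps .
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $\Um$ be the $n\times(n-K-T)$ matrix whose columns are the polynomials $z^jp_K(z)$, $T\le j<n-K$. By \eqref{eq:arnoldi} and $\Cm\succeq\Cm_n$,
\[
\|\Cm^{-1/2}\Km_n\Um\|_F^2\le\omega_K\,\tau_T(\Wm,\qv).
\]
The eigenvalues $\mu_i$ of $\Um\tp\Um$ have mean $a=\|p_K\|^2\ge1$. Their product is at least $1$ by the Cauchy--Binet formula, because $p_K$ is monic. Thus
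\[
\sum_i\big(\mu_i/a-1-\log(\mu_i/a)\big)\le n\log a .
\]
All terms are nonnegative, and each $\mu_i<e^{-\lambda}$ contributes at least $\lambda-1$. Let $\Sm$ be the projector onto the left singular vectors of $\Um$ with $\mu_i\ge e^{-\lambda}$. Then
\begin{equation}\label{eq:S}
\Sm\preceq e^\lambda\Um\Um\tp,\qquad n-\operatorname{rank}\Sm\le K+T+\frac{n\log a}{\lambda-1}.
\end{equation}
Apply \eqref{eq:EY} to $\Xm'=\Cm^{-1/2}[\Km_n\Sm,\ \Pim\Wm^n\Km]$, and use $\Cm\succeq\Id$ for the second block.
\end{IEEEproof}
\bigskip

Take $K=\kappa(\gamma,(1+2\eta)\Lambda)\le(1+2\eta)\kappa+1$. If $K=N$, then $M\le K$ trivially. Otherwise, apply Lemma~\ref{lem:upper} with $\Pim=\Id$, $T=\lceil1/\gamma\rceil$ and $\lambda=\eta\Lambda$. By Lemma~\ref{lem:hess}(ii) and Jensen's inequality,
\begin{equation}\label{eq:term1}
\EE\,\frac{n\log\|p_K\|^2}{\lambda-1}\le\frac{C(\Lambda+\log N)}{\lambda N\gamma^2}\,K=o(K).
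\end{equation}
Next, $n\le CN\gamma\Lambda$. Also $N/(N-K)\le C\Lambda$: this is clear for $K\le N/2$, and follows from Lemma~\ref{lem:kappa} otherwise. Lemma~\ref{lem:cut}(i) and Theorem~\ref{th:tail} now give
\begin{equation}\label{eq:term2}
\EE\,\tau_T(\Wm,\qv)\le\frac{\EE\,\tau_T(\Jm)+n}{N-K}\le C\gamma\Lambda^2 .
\end{equation}
Finally, $\EE\,\omega_K=e^{-\Phi_\gamma(K)}\le e^{-(1+2\eta)\Lambda}$ and $\eps=\gamma^2e^{-\Lambda}$. By Markov's inequality for each factor, the last term of \eqref{eq:upper} is $O_P(\Lambda^2e^{-\eta\Lambda}/\gamma)=o_P(\kappa)$. Hence $M\le(1+2\eta+o_P(1))\kappa$.

\subsection{Lower bound in (i)}
We work in the Hessenberg basis, and now take $K=\kappa(\gamma,(1-3\eta)\Lambda)\ge(1-3\eta)(\kappa-1)$. It suffices to prove $M\ge K-o_P(K)$. Let $\Qm=[\ev_0,\dots,\ev_{K-1}]$.

\emph{The signal.} The variable $\log\omega_k+\Phi_\gamma(k)$ is a sum of independent terms, indexed by $i\le k$, with means and variances $O(1/(N-i))$. The sum $\sum_{i<K}1/(N-i)$ is $O(1)$ if $K\le N/2$, and is $O(\log N)=o(\Lambda)$ otherwise. By Kolmogorov's inequality, w.h.p.\ $\omega_k\ge e^{-(1-2\eta)\Lambda}$ for all $k<K$.

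Let $\Vm$ be the $K\times K$ matrix with columns $p_0,\dots,p_{K-1}$. By \eqref{eq:arnoldi}, $\Qm\tp\Km_K=\mathrm{diag}(\sqrt{\omega_k})\Vm^{-1}$. Since $K/(N\gamma)\le2\Lambda/\log N$, Lemma~\ref{lem:hess}(ii) gives $\EE\|\Vm\|_F^2\le Ke^{o(\Lambda)}$. Thus only $o_P(K)$ squared singular values of $\Vm$ exceed $e^{\eta\Lambda}$. For $\av$ in a subspace of $\RR^K$ of codimension $o_P(K)$, we conclude that
\begin{equation}\label{eq:signal}
\|\Km_K\tp\Qm\av\|^2\ge e^{-(1-\eta)\Lambda}\|\av\|^2=e^{\eta\Lambda}\,\eps\,\gamma^{-2}\|\av\|^2 .
\end{equation}

By passing to subsequences, we may assume that $\Lambda/\log N$ either tends to infinity or is bounded. In the first case, \eqref{eq:decay} gives $\|\Cm\|\le N^{17}\le e^{\eta\Lambda/2}$. Then $\Xm$ has $K-o_P(K)$ squared singular values of at least $e^{\eta\Lambda/2}\eps$, and we are done. Assume from now on that $\Lambda=O(\log N)$. Then $K=O(N\gamma)$, $K=o(N)$ and $n=O(\log N/\gamma)$.

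\emph{The noise.} Let $Y(z)=\|\Qm\tp(\Id-z\Wm)^{-1}\|_F^2$. The following estimate is proved in Appendix~\ref{app:rows}.

\begin{lemma}\label{lem:rows}
Let $\gs\le\gamma\le1$, $K<N$ and $K=O(N\gamma)$. There is $c_1>0$ such that, with $\Theta=N^{c_1}K/\gamma^2$,
\[
\sup_{|z|=1}\EE\min(Y(z),\Theta)\le CK/\gamma^2 .
\]
\end{lemma}

We suppress the rare frequencies at which $Y>\Theta$ by a causal filter. Let $f$ be the outer function on the unit disc with $f(0)>0$ and $|f|^2=\min(1,\Theta/Y)$ on the circle. Its coefficients are real, since $Y(\bar z)=Y(z)$. By Lemma~\ref{lem:rows} and Fubini's theorem, the set $\{Y>\Theta\}$ has measure $O_P(N^{-c_1})$. By \eqref{eq:decay}, $Y\le N^{19}$. Hence
\begin{equation}\label{eq:f}
\|f-1\|^2\le2-2f(0)\le\oint\log^+(Y/\Theta)=O_P(N^{-c_1}\log N).
\end{equation}
Let $\Tm_f$ be the operator of multiplication by $f$ on square-summable power series. Then $f(\Wm)\Km=\Km\Tm_f$, for any input vector. Moreover, $\|\Tm_f\tp r\|^2\le\oint|f|^2|r|^2$, because $\Tm_f\tp r$ is the analytic part of $\bar fr$. Set $\Zm=\Qm\tp f(\Wm)\Cm^{1/2}$. Applying these two facts to the input vectors $\ev_0,\dots,\ev_{N-1}$ and summing gives
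\[
\|\Zm\|_F^2\le\oint|f|^2Y=\oint\min(Y,\Theta)=O_P(K/\gamma^2).
\]
So, for $\av$ in a subspace of codimension $o_P(K)$,
\begin{equation}\label{eq:noise}
\|\Zm\tp\av\|^2\le e^{\eta\Lambda/2}\gamma^{-2}\|\av\|^2 .
\end{equation}

\emph{The filter preserves the signal.} We have $\Xm\tp\Zm\tp\av=\Tm_f\tp\Km\tp\Qm\av$. Split $\Km\tp\Qm\av=\yv+\yv'$, where $\yv$ consists of the first $n$ coordinates. By \eqref{eq:horizon}, $\|\yv'\|\le\sqrt\eps\|\av\|$. On the first $n$ coordinates, $\Tm_f\tp-\Id$ has squared Frobenius norm at most $n\|f-1\|^2$, which is $o_P(K)$ by \eqref{eq:f}. After imposing $o_P(K)$ linear conditions on $\av$, we therefore have $\|\Tm_f\tp\yv\|\ge\|\yv\|/2$. Since $n\ge K$, \eqref{eq:signal} bounds $\|\yv\|$ from below. Together with \eqref{eq:noise}, this gives
\[
\|\Xm\tp\Zm\tp\av\|\ge\tfrac14e^{\eta\Lambda/2}\sqrt\eps\,\gamma^{-1}\|\av\|\ge\tfrac14e^{\eta\Lambda/4}\sqrt\eps\,\|\Zm\tp\av\|
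\]
on a subspace of dimension $K-o_P(K)$. The first inequality shows that $\Zm\tp$ is injective there. Hence $\Xm$ has $K-o_P(K)$ singular values of at least $\frac14e^{\eta\Lambda/4}\sqrt\eps$, and $M\ge K-o_P(K)$. As $\eta$ is arbitrary, (i) is proved.

\subsection{Parts (ii) and (iii)}
For (ii), return to the choices of $K$ and $T$ made for the upper bound. Now $K=o(N\gamma)$, so $\EE\|p_K\|^2-1\to0$. Choose $\lambda\to\infty$ so slowly that $\lambda\le\eta\Lambda$ and $e^\lambda(\EE\|p_K\|^2-1)\to0$. The bound \eqref{eq:term1} remains valid, since $\Lambda+\log N=O(N\gamma^2)$.

Let $\Em=\Id_n-\Sm$, extended by zeros, and let $\Mm=\Fm(\Fm+\eps\Id)^{-1}$. The estimates of the upper bound give $\tr\Em\le(1+2\eta+o_P(1))\kappa$ and
\[
\tr\Mm(\Id-\Em)\le\|\Xm(\Id-\Em)\|_F^2/\eps=o_P(\kappa).
\]
Since $\Mm^2\preceq\Mm$, part (i) yields
\[
\|\Mm-\Em\|_F^2\le\tr\Em-M+2\tr\Mm(\Id-\Em)\le(2\eta+o_P(1))\kappa .
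\]
The first $\kappa$ rows of $\Um$ do not contain the leading coefficient of $p_K$. Thus, by \eqref{eq:S}, $\sum_{k<\kappa}S_{kk}\le e^\lambda\kappa(\|p_K\|^2-1)=o_P(\kappa)$. The Cauchy--Schwarz inequality now gives $\sum_{k<\kappa}m(k)\ge(1-\sqrt{2\eta}-o_P(1))\kappa$. With (i) and $0\le m(k)\le1$, this proves (ii).

For (iii), take $n=\lceil C\log N/\gamma\rceil=O(N\gs)$, so that $\sum_{j\ge n}\|\Wm^j\|^2\le\eps$ w.h.p., and take $T=\lceil\eps^{-1/2}\rceil$. Let $\Xm'$ be $\Xm$ with its first $T$ columns set to zero. Then \eqref{eq:EY} gives $M\le T+1+\tau_T(\Wm,\vv)/\eps$. By Theorem~\ref{th:tail}, $\EE\,\tau_T(\Wm,\vv)\le C(1/T+\gs)\le C\sqrt\eps$.

\section{Proof of Lemma~\ref{lem:rows}: Noise in the Krylov directions}\label{app:rows}
Fix $|z|=1$. We condition on the $h_i$ and expose the rows of the Hessenberg matrix $\Wm$ from the bottom. Let $\Wm_k$ be its trailing block on the indices $\ge k$, and let $\wv_k\tp$ be the first row of $\Wm_k$. Set $D_k=\det(\Id-z\Wm_k)$ and $\Rm_k=(\Id-z\Wm_k)^{-1}$, which exists almost surely. We pad $\wv_k$ and $\Rm_k$ with zeros, and put $D_N=1$, $\Rm_N={\bf 0}$. Define
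\[
\yv_k=\ev_k+zh_{k+1}\Rm_{k+1}\ev_{k+1},\qquad\zeta_k=z\,\wv_k\tp\yv_k,
\]
with $\yv_{N-1}=\ev_{N-1}$. The Gaussian vector $\wv_k$ is independent of $\yv_k$ and $\Rm_{k+1}$. Block inversion gives
\begin{equation}\label{eq:schur}
D_k=(1-\zeta_k)D_{k+1},\qquad
\Rm_k=\Rm_{k+1}+\frac{\yv_k(\ev_k\tp+z\,\wv_k\tp\Rm_{k+1})}{1-\zeta_k}.
\end{equation}
In particular, $\Rm_k\ev_k=\yv_k/(1-\zeta_k)$. By iteration,
\begin{equation}\label{eq:B}
B_k:=|D_{k+1}|^2\|\yv_k\|^2=\sum_{j=k}^{N-1}h_{k+1}^2\cdots h_j^2\,|D_{j+1}|^2 .
\end{equation}
As $k$ decreases, $D_k$ is a martingale. Its increment $D_k-D_{k+1}$ is conditionally Gaussian, with second moment at most $B_k/N$.

\emph{Step 1: the vectors $\yv_k$.} Let $\gamma_k=\gamma/2+k/N\le3/2$. Since $6\gs\sqrt l\le\gamma l/2+18\gs$, Lemma~\ref{lem:hess}(i) lets us assume that $h_{k+1}^2\cdots h_j^2\le2e^{-\gamma_k(j-k)}$ for all $k\le j$.

Call $t$ \emph{good} if $\|\yv_{t-1}\|^2\le150/\gamma$; then $t=N$ is good. Suppose $t$ is good, and let $\ell=\lceil6/\gamma\rceil$ and $t'=\max(t-\ell,0)$. If $k<t$ and $|D_j/D_t-1|\le1/2$ for $k<j\le t$, then \eqref{eq:B} gives
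\begin{equation}\label{eq:window}
B_k\le|D_t|^2\left(\frac{300}\gamma\,e^{-\gamma_k(t-1-k)}+\frac9{\gamma_k}\right).
\end{equation}
The sum of the right side over $t'\le k<t$ is at most $C|D_t|^2/(\gamma\gamma_{t'})$. Apply Lemma~\ref{lem:mart} to $D_j/D_t$, stopped when its distance from $1$ exceeds $1/2$. Except with conditional probability
\[
4\exp(-cN\gamma\gamma_{t'})=4\exp(-cN\gamma^2/2-c\gamma t'),
\]
we get $|D_j/D_t-1|\le1/2$ for all $t'\le j\le t$. In that case, \eqref{eq:window} gives $\|\yv_k\|^2\le C_1/\gamma$ for $t'\le k<t$, with an absolute constant $C_1$. If $t'>0$, it also gives $\|\yv_{t'-1}\|^2\le4(300e^{-3}+18)/\gamma\le150/\gamma$, so $t'$ is good.

Iterate from $t=N$ down to $0$. The failure probabilities are dominated by a geometric series, with sum at most $Ce^{-cN\gamma^2}\le CN^{-c}$. Moreover, if $\|\yv_k\|^2\le C_1/\gamma$, then $|\zeta_k|>1/2$ has conditional probability at most $4e^{-cN\gamma}$. Consequently, for some $c_1>0$, the events
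\[
\mathcal E_k=\big\{\|\yv_j\|^2\le C_1/\gamma\ \text{ and }\ |\zeta_j|\le1/2\ \text{ for all }j\ge k\big\}
\]
satisfy $\PP(\mathcal E_k^c)\le CN^{-c_1}$.

\emph{Step 2: the trailing block.} On $\mathcal E_K$, we have $\|\Rm_K\ev_K\|^2\le4C_1/\gamma$. The pair $(\Wm_K,\ev_K)$ is orthogonally equivalent to the independent pair $(\Wm',\uv)$ in \eqref{eq:cut}. Let $\Rm'=(\Id-z\Wm')^{-1}$. Lemma~\ref{lem:sphere}, applied to the real part of $(\Rm')^*\Rm'$, gives
\[
\PP\big(\|\Rm_K\|_F^2>8C_1N/\gamma\big)\le12\,\PP(\mathcal E_K^c).
\]
Hence $\mathcal G_k=\mathcal E_k\cap\{\|\Rm_K\|_F^2\le8C_1N/\gamma\}$, $k\le K$, also has probability at least $1-CN^{-c_1}$.

\emph{Step 3: the first $K$ rows.} Let $\Pm$ be $\Id$ or $\Qm\Qm\tp$, and let $k<K$. Column $k$ of $\Rm_{k+1}$ is zero, so \eqref{eq:schur} gives
\[
\|\Pm\Rm_k\|_F^2=\|\Pm\Rm_{k+1}\|_F^2+\frac{\|\Pm\yv_k\|^2(1+\|\Rm_{k+1}\tp\wv_k\|^2)}{|1-\zeta_k|^2}+2\,{\rm Re}\left(\xi+\frac{\xi\zeta_k}{1-\zeta_k}\right),
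\]
where $\xi$ is linear in $\wv_k$ and $|\xi|\le\|\Rm_{k+1}\|_F\|\yv_k\|\|\Rm_{k+1}\tp\wv_k\|$. Integrate over $\wv_k$ on the set $\{|\zeta_k|\le1/2\}$. The term $\xi$ vanishes by the symmetry $\wv_k\mapsto-\wv_k$. For the other terms, use the Cauchy--Schwarz inequality and the conditional bounds $\EE|\zeta_k|^2\le\|\yv_k\|^2/N$ and $\EE\|\Rm_{k+1}\tp\wv_k\|^2\le\|\Rm_{k+1}\|_F^2/N$. With $r_k(\Pm)=\EE[\|\Pm\Rm_k\|_F^2{\bf 1}_{\mathcal G_k}]$, we obtain
\[
r_k(\Pm)\le r_{k+1}(\Pm)+\frac{8C_1}\gamma\left(1+\frac{r_{k+1}(\Id)}N\right).
\]
For $\Pm=\Id$, this yields $1+r_k(\Id)/N\le e^{8C_1K/(N\gamma)}(1+8C_1/\gamma)\le C/\gamma$. For $\Pm=\Qm\Qm\tp$, we have $r_K(\Pm)=0$, and therefore $\EE[Y(z){\bf 1}_{\mathcal G_0}]\le CK/\gamma^2$. Since also $\Theta\,\PP(\mathcal G_0^c)\le CK/\gamma^2$, the lemma follows.

\section{Proof of Theorem~\ref{th:opt}: Optimal gain}\label{app:opt}
Let $\Lambda=\log(\gs^2/\eps)\ge\log\log N-O(1)$ and $\kappa_\star=\kappa(\gs,\Lambda)$. Fix $\eta\in(0,1/4)$. Theorem~\ref{th:main}(i) with $\gamma=(1+\eta)\gs$, together with Lemma~\ref{lem:kappa}, gives $M^\star\ge(1-o_P(1))\kappa_\star/(1+\eta)$.

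For the converse, we apply Lemma~\ref{lem:upper} to all stable gains at once. By Lemma~\ref{lem:gin}(i), w.h.p.\ they all satisfy $\gamma\ge\gamma_-=(1-\eta)\gs$. Let $\Pim=\Pim_r$ with $r=e^{\gs/4}$. By Lemma~\ref{lem:gin}(iii), $\nu=O_P(N^{3/8})=o_P(\kappa_\star)$. By Lemma~\ref{lem:powers}, $\|\Pim\Wm^j\|\le N^8e^{-\gs j/10}$ for all these gains. We may thus take
\[
n=\left\lceil\frac{C(\Lambda+\log N)}{\gs}\right\rceil,\qquad T=\lceil1/\gs\rceil,\qquad\lambda=\eta\Lambda,\qquad K=\kappa(\gamma_-,(1+2\eta)\Lambda).
\]
The case $K=N$ is again trivial. The vector $\qv$ does not depend on $g$, while $\omega_K$ and $\|p_K\|$ are nondecreasing in $g$. They are therefore bounded by their values at $\gamma_-$, for which \eqref{eq:term1} holds and $\omega_K=O_P(e^{-(1+2\eta)\Lambda})$. It remains to show that
\begin{equation}\label{eq:sup}
\sup_{0<g\le1}\tau_T(g\Jm,\qv)=O_P(\gs\Lambda^3).
\end{equation}

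Let $\gamma_+=40\gs\log N$. W.h.p.\ $\|\Jm^j\|^2\le N^{16}e^{2\gs j}$ for all $j$. Hence, for $\gamma\ge\gamma_+$,
\[
\tau_T(g\Jm,\qv)\le\sum_{j\ge T}N^{16}e^{-\gamma_+j/2}\le1/N .
\]
For the other gains, use the grid $g_i=e^{-i/n}$, $0\le i\le I=\lceil n\gamma_+\rceil$. If $g\le g_i\le ge^{1/n}$, then $\Cm_n$ at $g$ is at least $e^{-2}$ times $\Cm_n$ at $g_i$. Thus $\tau_T(g\Jm,\qv)\le e^2\tau_T(g_i\Jm,\qv)$.

Lemma~\ref{lem:cut}(i) provides matrices $\Am_i$, independent of $\uv$, with $\tau_T(g_i\Jm,\qv)\le\qv\tp\Am_i\qv$ and $\tr\Am_i\le\tau_T(\Jm)+n$. Lemma~\ref{lem:sphere} and a union bound give
\[
\max_i\qv\tp\Am_i\qv\le O_P(\log I)\,\frac{\tau_T(\Jm)+n}{N-K}.
\]
Here $\log I=O(\log\Lambda+\log\log N)=O(\Lambda)$, and the fraction is $O_P(\gs\Lambda^2)$ as in \eqref{eq:term2}. This proves \eqref{eq:sup}.

The last term of \eqref{eq:upper} is therefore $O_P(\Lambda^3e^{-\eta\Lambda}/\gs)=o_P(\kappa_\star)$, uniformly over the stable gains. By Lemma~\ref{lem:kappa},
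\[
M^\star\le K+o_P(\kappa_\star)\le\left(\frac{1+2\eta}{1-\eta}+o_P(1)\right)\kappa_\star .
\]
Letting $\eta\to0$ completes the proof.

\end{document}
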